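\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PR}{{\mathbb P}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\VV}{{\mathbb V}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\cE}{{\mathscr E}}
\newcommand{\cG}{{\mathscr G}}
\newcommand{\cH}{{\mathscr H}}
\newcommand{\cK}{{\mathscr K}}
\newcommand{\cL}{{\mathscr L}}
\newcommand{\cO}{{\mathscr O}}
\newcommand{\cT}{{\mathscr T}}
\newcommand{\cV}{{\mathscr V}}
\newcommand{\cX}{{\mathscr X}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\lra}{\longrightarrow}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Hodge structures of K3 type and pencils of curves]
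{\bf Hodge structures of K3 type on surfaces with a pencil of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent We bound the number of moduli of a Hodge structure of K3 type
occurring in the cohomology of surfaces fibred over the projective line.
The bound depends only on the genus of the fibres, and it is $19$ for
elliptic surfaces. In particular, the Hodge structure of a very general
cubic fourfold does not occur on any elliptic surface over the line.
\end{abstract}

\maketitle

\section{Introduction}
\label{s-intro}

A polarizable rational Hodge structure $T$ of weight two is said to be of
K3 type if $h^{2,0}(T)=1$. Such structures move in families of any
dimension $n=h^{1,1}(T)$, and all of them come from geometry. Indeed, the
Kuga--Satake construction places $T$ in the second cohomology of an
abelian variety, \cite{Deligne}, and so in the second cohomology of a
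surface cut out by hyperplanes. These surfaces are extremely complicated,
and the realization problem asks which simple varieties can carry $T$.
Elliptic K3 surfaces give $n=18$, polarized K3 surfaces give $n=19$, and
cubic fourfolds give $n=20$. For surfaces a natural measure of complexity
is the least genus of a pencil of curves, that is, the Konno invariant
studied in \cite{EL}. Can a very general $T$, with $n$ arbitrarily large,
occur on an elliptic surface over $\PR^1$, or on a surface with a pencil of
bounded genus?

The closest results known to us are due to van Geemen and Voisin,
\cite{vGV}, and to Voisin, \cite{VoisinFib}. They use a universal property
of the Kuga--Satake variety to restrict the fibrations of a very general
hyper-K\"ahler manifold. That property applies when $T$ lies in a tensor
product of two Hodge structures of weight one. For a pencil, however, $T$
lies in the cohomology of the base with non-constant coefficients. A count
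of parameters does not help either. Elliptic surfaces over $\PR^1$ with a
section and with $\chi(\cO)=\chi$ have $10\chi-2$ moduli, \cite{Miranda},
and $T$ may be a small summand of the cohomology of a very special surface
with huge $\chi$. We know of no earlier bound on $n$ which is independent
of $\chi$.

The idea is best seen on elliptic surfaces. Suppose that $T$ has many
moduli. Then we can specialize to a Noether--Lefschetz divisor, which
costs one parameter and creates a new point on the generic fibre. We show
that the divisor can be chosen so that the new point is transcendental over
the field of moduli of the curve with the points obtained before. If there
are twenty parameters, this can be done ten times. The result is a dominant
map from a ruled variety to the moduli space $M_{1,11}$. This is
impossible, because the cusp form of weight $12$ gives a canonical form on
$\overline M_{1,11}$, see \cite{BF}.

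The principle of letting a hypothetical rational curve move with the
moduli goes back to Pirola's work on Kummer varieties, \cite{Pirola}. We
also use Green's density argument for Noether--Lefschetz loci,
\cite[Section 5.3.4]{VoisinBook}, and the method of Green and Voisin for
producing flat liftings of normal functions, \cite{Green},
\cite[Chapter 7]{VoisinBook}. In higher genus the cusp form is replaced by
a theorem of Shepherd-Barron, \cite{SB}. We obtain the following answer
(Theorem \ref{maintheorem}):

\medskip

\begin{itemize}
\item[]{}
{\it Consider a family of smooth projective surfaces fibred over $\PR^1$ in
curves of genus $g$. Let $\TT$ be a subvariation of K3 type in their second
cohomology, and let $m$ be the rank of its period map. Then
$m<97g(g+1)$. If $g=1$, then $m\leq 19$.}
\end{itemize}

\medskip

Nothing is assumed about the singular fibres, the existence of a section,
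or the complement of $\TT$. It follows that a surface carrying a very
general $T$ with $h^{1,1}=n$ has no pencil of genus at most
$\sqrt n/10-1$, and that a regular surface carrying the Hodge structure of
a very general cubic fourfold is of general type. The bound for $g=1$ is
within one of the truth, since elliptic K3 surfaces have $18$ moduli. We do
not decide whether $m=19$ occurs, and we do not claim that the bound for
$g>1$ has the right order of growth.

Section \ref{sections} bounds the number of independent sections of an
abelian scheme over a family of lines. In Section \ref{NL} we construct
such sections on Noether--Lefschetz divisors. The two statements are
confronted in Section \ref{mainresult}. Section \ref{examples} treats cubic
fourfolds and hyper-K\"ahler manifolds. All varieties are complex, and
cohomology has rational coefficients.

\section{Abelian schemes over a family of lines}
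\label{sections}

In this section we fix notation for Hodge bundles, estimate their degrees,
and deduce the inequality on which the main result rests.

Let $B$ be a smooth irreducible variety, let $Z=\PR^1\times B$, and let
$S\subset Z$ be a disjoint union of $s\geq 2$ sections of $Z\to B$. Denote
by $\ell$ a general fibre of $Z\to B$. The degree of a sheaf on $Z$ means
the degree of its restriction to $\ell$.

Let $A$ be a polarized abelian scheme of relative dimension $g\geq 1$ over
$Z\smallsetminus S$. Let $\VV$ be the corresponding variation of Hodge
structure of weight one, and let $(\cV,\nabla)$ be its flat bundle, so that
${\rm Lie}(A)=\cV/F^1\cV$. Put
  $$
  \cE=(\cV/F^1\cV)^{\vee}\subset \cV^{\vee}\; .
  $$
The polarization identifies $\cE$ with $F^1\cV$. We assume that the
monodromy of $\VV$ around each component of $S$ is non-trivial. Write
$s=s'+s''$, where $s'$ is the number of components with unipotent
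monodromy.

Let $t$ be a local equation of $S$, and take a cover $t=y^e$ on which the
monodromy becomes unipotent. On this cover $\cV$ has the canonical
extension $\tilde\cV$, the connection has logarithmic poles, and the Hodge
filtration extends by subbundles, \cite{Schmid}. We get an extension
$\tilde\cE$ of $\cE$ with an action of the covering group. Choose a frame of
eigenvectors $\lambda_1,\dots,\lambda_g$ of $\tilde\cE$, and integers
$0\leq a_i<e$ such that the sections $y^{-a_i}\lambda_i$ are invariant.
These sections are a frame of a vector bundle $\bar\cE$ on $Z$ extending
$\cE$.

Let $\tilde\ell\to\ell$ be a finite cover on which all local monodromies
are unipotent. The bundle $\tilde\cE$ on $\tilde\ell$ is nef, by the
semipositivity theorem, \cite{Kawamata}. Put
$h=\deg(\tilde\cE)/\deg(\tilde\ell/\ell)$. By construction,
  \begin{equation}
  \label{degE}
  \deg\bar\cE=h+\sum_{p\in S\cap\ell}\ \sum_{i=1}^g\frac{a_i(p)}{e(p)}\; .
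  \end{equation}

\begin{lemma}
\label{lemma-degree}
One has $\deg\bar\cE\geq h+s''/6$ and $h\geq s'/96$. If $g=1$, then
$h\geq s'/12$.
\end{lemma}

\begin{proof}
Let $p$ be a point with non-unipotent monodromy. The monodromy has an
eigenvalue of some order $N>1$, and hence all primitive $N$-th roots of
unity are eigenvalues. There is an integer $a$ prime to $N$ with
$1/6\leq a/N\leq 1/2$. Indeed, take $a=1$ if $N\leq 6$, and otherwise take
$(N-1)/2$, $N/2-1$ or $N/2-2$, according as $N$ is odd, divisible by $4$,
or congruent to $2$ modulo $4$. The eigenvalues of the monodromy are those
of the covering group on the central fibre of
$\tilde\cE\oplus\tilde\cE^{\vee}$. So one of the numbers $a_i(p)/e(p)$
equals $a/N$ or $1-a/N$. The first inequality now follows from
(\ref{degE}).

If $g=1$, then $12h$ is the degree of the $j$-invariant on $\ell$, and $j$
has a pole at each of the $s'$ points with unipotent monodromy.

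In general, the abelian variety $(A\times A^{\vee})^4$ over $\CC(\ell)$ has
a principal polarization, \cite{Zarhin}. Consider the perfect cone
compactification of the moduli stack of principally polarized abelian
varieties of dimension $8g$. Let $\omega$ be the determinant of its Hodge
bundle, and let $D$ be its boundary divisor. Shepherd-Barron proved that
$12\omega-D$ is nef, \cite{SB}. Pull these classes back to $\tilde\ell$ and
divide their degrees by $\deg(\tilde\ell/\ell)$. For $\omega$ we get $8h$.
At each of the $s'$ unipotent points the reduction is bad, and it is
semistable already over $\ell$. So the classifying map from $\ell$ extends
over such a point and sends it to $D$, see \cite[Chapter IV]{FC}. Hence for
$D$ we get at least $s'$, and $96h\geq s'$.
\end{proof}

Consider the Kodaira--Spencer map
  $$
  \cE\otimes F^1\cV\lra\Omega^1_{Z\smallsetminus S}\; ,\qquad
  \lambda\otimes v\mapsto\langle\lambda,\nabla v\rangle\; ,
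  $$
and let $\cK$ be the saturated subsheaf of $\Omega^1_Z(\log S)$ which
coincides generically with its image. Let $P$ be a rational section of $A$.
Locally $P$ lifts to a holomorphic section $\nu$ of $\cV$, unique up to a
flat section and a section of $F^1\cV$. Hence the formula
  $$
  \delta P(\lambda)=\langle\lambda,\nabla\nu\rangle
  $$
defines a homomorphism from $\cE$ to $\Omega^1_Z/\cK$ on the domain of $P$.
This is the infinitesimal invariant of $P$.

\begin{proposition}
\label{prop-bound}
Let $\cL\subset\bar\cE$ be a line subbundle with a local generator
$\lambda$, and let $P_1,\dots,P_w$ be rational sections of $A$. Suppose that
$\delta P_1(\lambda),\dots,\delta P_w(\lambda)$ are linearly independent at
a general point of $Z$. Then
  $$
  w\deg\cL\leq s-2\; .
  $$
If $g=1$, then $w\deg\bar\cE+2h\leq s-2$.
\end{proposition}

\begin{proof}
Closed subsets of codimension two in $Z$ do not meet $\ell$, so we ignore
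them. In particular, we regard saturated subsheaves as subbundles.

We first show that each $\delta P$ extends to a homomorphism
  $$
  \bar\cE\lra\Omega^1_Z(\log S)/\cK\; .
  $$
Outside $S$ this is clear, as a rational section of an abelian scheme is
regular in codimension one. Near a general point of $S$ pass to the cover
$t=y^e$, and note that the logarithmic cotangent bundle of the cover is the
pull-back of $\Omega^1_Z(\log S)$. A multiple of $P$ extends to the identity
component of the N\'eron model, and so it has a holomorphic lifting to
$\tilde\cV$. Therefore the sections $\delta P(\lambda_i)$ are holomorphic.
The section $\delta P(y^{-a_i}\lambda_i)$ is invariant, and it has a pole of
order less than $e$ in $y$. So it has no pole at all.

Let $\cG\subset\Omega^1_Z(\log S)$ be the preimage of the subsheaf
$\sum_i\delta P_i(\cL)$. By assumption, this subsheaf is isomorphic to
$\cL^{\oplus w}$. Thus
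  $$
  \deg\cG=\deg\cK+w\deg\cL\; .
  $$
As $S$ is \'etale over $B$, there is an exact sequence
  $$
  0\lra\cO_{\ell}^{\,\dim B}\lra\Omega^1_Z(\log S)|_{\ell}\lra
  \cO_{\ell}(s-2)\lra 0\; ,
  $$
which gives $\deg\cG\leq s-2$. Finally, on $\tilde\ell$ the
Kodaira--Spencer map is a generically surjective homomorphism from the nef
bundle $\tilde\cE\otimes\tilde\cE$ to the pull-back of $\cK$. So
$\deg\cK\geq 0$. If $g=1$ and $\cK\neq 0$, the same map gives
$\deg\cK\geq 2h$. If $g=1$ and $\cK=0$, then $j$ is constant and $h=0$.
\end{proof}

\section{Noether--Lefschetz divisors}
\label{NL}

Here we attach an abelian scheme to a variation of K3 type, and show that
it acquires an independent section after a suitable specialization.

We use two standard facts on polarizable variations of geometric origin
over a smooth connected variety. By the theorem of the fixed part, the
monodromy invariants of such a variation of mixed Hodge structure form a
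constant subvariation, \cite{SZ}, \cite{Andre}. Secondly, a Hodge
substructure of a very general fibre of a pure variation is stable under a
subgroup of finite index in the fundamental group, and it extends to a
subvariation on the cover defined by its stabilizer, \cite{Deligne},
\cite{Andre}.

By a {\it family of pencils} we mean a smooth projective family of
connected surfaces $\cX\to B$ over a smooth irreducible variety, with a
surjective $B$-morphism
  $$
  f:\cX\lra Z=\PR^1\times B
  $$
having connected fibres. Its genus is the genus of a general fibre
$C_z=f^{-1}(z)$. We freely replace $B$ by irreducible varieties \'etale over
it. So we may assume that $f$ is smooth over an open subset
$Z^{\circ}\subset Z$ whose complement is a non-empty disjoint union of
sections. Let $X_b$ and $\ell_b^{\circ}$ be the fibres of $\cX$ and
$Z^{\circ}$ over $b\in B$.

Let $\TT$ be a subvariation of K3 type in the variation formed by the
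groups $H^2(X_b)$. We use the same letter for its pull-back to $Z$, and we
assume that

\medskip

\begin{itemize}
\item[(a)] the period map of $\TT$ is an immersion, and $\TT_b$ is a simple
Hodge structure for a very general $b$.
\end{itemize}

\medskip

\noindent For such $b$ the space $\TT_b$ is orthogonal to all algebraic
classes and contains none of them. So it restricts to zero on the fibres
$C_z$, and it injects into $H^2(f^{-1}(\ell_b^{\circ}))$. The Leray spectral
sequence gives an injection
  \begin{equation}
  \label{leray}
  \TT_b\lra H^1(\ell_b^{\circ},R^1f_*\QQ)\; .
  \end{equation}
It is a morphism of mixed Hodge structures, \cite{Zucker}, and it is the
fibre at $b$ of a morphism of local systems on $B$.

\begin{lemma}
\label{lemma-V}
After an \'etale base change there is a direct summand $\VV$ of the
variation $R^1f_*\QQ$ on $Z^{\circ}$, such that
\begin{itemize}
\item[(b)] for a very general $z=(t,b)$, the only Hodge substructures of
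$\VV_z$ stable under $\pi_1(\ell_b^{\circ})$ are $0$ and $\VV_z$;
\item[(c)] the map $\TT_b\to H^1(\ell_b^{\circ},\VV)$ is injective for all
$b$.
\end{itemize}
Moreover, $\VV$ has no invariants under $\pi_1(\ell_b^{\circ})$.
\end{lemma}

\begin{proof}
Let $z$ be very general. Using the polarization, decompose $H^1(C_z)$ into
minimal Hodge substructures stable under $\pi_1(\ell_b^{\circ})$. Their
common stabilizer in $\pi_1(Z^{\circ})$ has finite index and contains the
image of $\pi_1(\ell_b^{\circ})$. So they extend to subvariations after a
finite \'etale cover of $B$. Choose a summand $\VV$ for which the
corresponding component of (\ref{leray}) is non-zero. This component is
injective because $\TT_b$ is simple. It is then injective for all $b$, being
a morphism of local systems.

If $\VV$ had invariants on $\ell_b^{\circ}$, it would be constant there by
(b). Then $H^1(\ell_b^{\circ},\VV)=H^1(\ell_b^{\circ})\otimes\VV_z$ would be
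pure of weight three, which contradicts (c).
\end{proof}

Let $A$ be a quotient of the relative Jacobian of $f$ corresponding to
$\VV$. Let $S$ be the union of those components of
$Z\smallsetminus Z^{\circ}$ around which $\VV$ has non-trivial monodromy.
There are at least two of them, as $\VV$ is not constant on
$\ell_b^{\circ}$. After shrinking $B$, the scheme $A$ extends over
$Z\smallsetminus S$, and we are in the situation of Section
\ref{sections}. Fix a line subbundle $\cL\subset\bar\cE$. We call
$(f,\TT,\VV,\cL)$, subject to (a), (b) and (c), a {\it datum} over $B$.

Consider the exact sequence
  $$
  H^1(X_b)\lra H^1(C_z)\lra H^2(X_b,C_z)\lra H^2(X_b)\lra H^2(C_z)\; .
  $$
The projection $H^1(C_z)\to\VV_z$ kills the image of $H^1(X_b)$, and $\TT_b$
is in the kernel of the last map. By push-out and pull-back we obtain an
extension of variations of mixed Hodge structure on $Z^{\circ}$,
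  \begin{equation}
  \label{ext}
  0\lra\VV\lra\HH\lra\TT\lra 0\; .
  \end{equation}
Its class on $\ell_b^{\circ}$ is, up to sign, the map in (c). Hence
(\ref{ext}) does not split as a sequence of local systems. The same is true
on any non-empty Zariski open subset of $Z^{\circ}$, since its fundamental
group surjects onto $\pi_1(Z^{\circ})$. We write $\cH$ and $\cT$ for the
flat bundles of $\HH$ and $\TT$.

\medskip

Let $P_1,\dots,P_k$ be rational sections of $A$, where $k\geq 0$. Send $z$
to the isomorphism class of the collection
  $$
  (A_z,\ \cL_z,\ P_1(z),\dots,P_k(z))\; .
  $$
This is a rational map from $Z$ to the coarse moduli space of polarized
abelian varieties with a cotangent line at the origin and $k$ points. Let
  $$
  \pi_k:Z\dashrightarrow M_k
  $$
be the dominant map with irreducible general fibre in its Stein
factorization. If $g$ is the relative dimension of $A$, then
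  \begin{equation}
  \label{dimM}
  \dim M_k\leq \frac{g(g+1)}{2}+(g-1)+kg\; .
  \end{equation}

On a small ball around a general point of $Z$, trivialize $\VV$. The
subspace $F^1\cV_z$ and the line $\cL_z$ are constant along the fibres of
$\pi_0$. So we can choose a generator $\lambda$ of $\cL$ which is flat along
these fibres. Put $x_i=\lambda(\log P_i)$. The functions $x_1,\dots,x_k$ are
constant along the fibres of $\pi_k$. We say that $P_1,\dots,P_k$ are
{\it independent} if $dx_1,\dots,dx_k$ are linearly independent on a general
fibre of $\pi_0$. On such a fibre the forms in $\cK$ vanish, and
$\delta P_i(\lambda)=dx_i$. Therefore independent sections satisfy the
assumption of Proposition \ref{prop-bound}.

\medskip

{\it In the rest of this section we assume that the image in $B$ of a
general fibre of $\pi_k$ has dimension at least two.}

\medskip

Choose a non-empty Zariski open subset $U\subset Z^{\circ}$ on which the
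$P_i$ are regular, $\pi_0$ and $\pi_k$ are smooth, and the projections of the
fibres of $\pi_k$ to $B$ have constant rank. Shrinking $M_k$, we may also
assume that $U\to M_k$ is a topologically locally trivial fibration with
connected fibres. Let $z\in U$ be very general, and let $\Phi\subset U$ be
the fibre through $z$. The image of $\pi_1(\Phi,z)$ is normal in
$\Pi=\pi_1(U,z)$. It acts on $\VV_z$ through a finite group, because it
preserves the polarized integral Hodge structure. Let $N$ be the kernel of
this action. It is a normal subgroup of $\Pi$, and it defines a finite
\'etale cover $\tilde\Phi\to\Phi$.

\begin{lemma}
\label{lemma-monodromy}
No non-zero element of $\VV_z^{\vee}\otimes\CC$ lifts to an $N$-invariant
element of $\HH_z^{\vee}\otimes\CC$.
\end{lemma}

\begin{proof}
Apply the theorem of the fixed part on $\tilde\Phi$. The Hodge structure
$\TT_z$ is simple, and the period map of $\TT$ is not constant on $\Phi$. So
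$\TT_z$ and its dual have no $N$-invariants. As $N$ acts trivially on
$\VV_z$, we get $\Hom(\TT_z,\VV_z)^N=0$. By the inflation-restriction
sequence, the map
  $$
  H^1(\Pi,\Hom(\TT_z,\VV_z))\lra H^1(N,\Hom(\TT_z,\VV_z))
  $$
is injective. Thus (\ref{ext}) does not split over $N$.

Let $I$ be the image of $(\HH_z^{\vee})^N$ in $\VV_z^{\vee}$. We have just
shown that $I\neq\VV_z^{\vee}$. The subspace $I$ is a Hodge substructure by
the theorem of the fixed part, and it is stable under $\Pi$ because $N$ is
normal. Its annihilator is a non-zero Hodge substructure of $\VV_z$ stable
under $\pi_1(Z^{\circ})$. By (b), $I=0$. Taking invariants commutes with
extension of scalars to $\CC$, whence the lemma.
\end{proof}

We now give an infinitesimal form to this statement. Until the end of the
next proof, $d$ and $\nabla$ denote differentiation along the fibres of
$\pi_k$. On a small ball in $U$, let $\sigma$ be a generator of $F^2\cT$. We
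identify $\cT^{\vee}$ with $\cT$ by the intersection form, so that the
annihilator of $F^1\cT$ is $\cO\sigma$. Choose a holomorphic section
$\tilde\lambda$ of $\cH^{\vee}$ which lifts $\lambda$ and vanishes on
$F^1\cH$. It is unique up to a multiple of $\sigma$. As $\nabla\lambda=0$,
the derivative $\nabla\tilde\lambda$ takes values in $\cT^{\vee}$. For
$u\in F^1\cT_z$ define two covectors on the fibre of $\pi_k$ at $z$:
  $$
  \varphi(u)=\langle\nabla\tilde\lambda,u\rangle\; ,\qquad
  \theta(u)=\langle\nabla\sigma,u\rangle\; .
  $$
By Griffiths transversality, both vanish for $u=\sigma$. The linear map
$\theta$ is the transpose of the differential of the period map of $\TT$ on
the fibre. By (a) and our assumption, its rank is at least two. Other
choices of $\lambda$, $\tilde\lambda$ and $\sigma$ multiply
$\varphi(u)\wedge\theta(u)$ by a non-zero scalar.

\begin{lemma}
\label{lemma-wedge}
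There are $z\in U$ and a real class $u\in\cT_z$ of type $(1,1)$, such that
$\varphi(u)\wedge\theta(u)\neq 0$.
\end{lemma}

\begin{proof}
Suppose the contrary. Real classes of type $(1,1)$ are Zariski dense in
$F^1\cT_z/F^2\cT_z$. So $\varphi(u)\wedge\theta(u)=0$ for all $z\in U$ and
all $u\in F^1\cT_z$. If $\theta(u)\neq 0$, write $\varphi(u)=c_u\theta(u)$.
Polarizing, we find that
  $$
  (c_u-c_v)\,\theta(u)\wedge\theta(v)=0\; .
  $$
Since the rank of $\theta$ is at least two, $\varphi=c\,\theta$ for a
holomorphic function $c$.

Replace $\tilde\lambda$ by $\tilde\lambda-c\sigma$. Now
$\nabla\tilde\lambda$ annihilates $F^1\cT$, so that
$\nabla\tilde\lambda=\beta\otimes\sigma$ for a relative $1$-form $\beta$.
Flatness of the connection gives
  $$
  d\beta\otimes\sigma-\beta\wedge\nabla\sigma=0\; .
  $$
Pairing with $u\in F^1\cT$, we get $\beta\wedge\theta(u)=0$. Using the rank
of $\theta$ again, we conclude that $\beta=0$.

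Thus, locally on each fibre, $\lambda$ has a flat lifting which vanishes on
$F^1\cH$. This lifting is unique, because no non-zero multiple of $\sigma$
is flat along the fibre. On the cover $\tilde\Phi$ of a very general fibre
the section $\lambda$ is single-valued, and hence so is its lifting. This
contradicts Lemma \ref{lemma-monodromy}.
\end{proof}

\begin{proposition}
\label{prop-step}
Suppose that $P_1,\dots,P_k$ are independent. Then there exist a smooth
irreducible variety $B'$ of dimension $\dim B-1$, an unramified morphism
$B'\to B$, and a subvariation $\TT'$ of K3 type in the pull-back of $\TT$,
with the following properties.
\begin{itemize}
\item[(i)] The variation $\TT'$ and the pull-backs of $f$, $\VV$ and $\cL$
form a datum over $B'$.
\item[(ii)] There is a rational section $P_{k+1}$ of $A$ over
$Z'=\PR^1\times B'$, such that $P_1,\dots,P_{k+1}$ are independent on $Z'$.
\end{itemize}
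\end{proposition}

\begin{proof}
Shrink $U$ so that $dx_1,\dots,dx_k$ are independent on the fibres of
$\pi_0$ at each of its points. This condition is Zariski open, as the
$dx_i$ are the pull-backs of an invariant form on $A_z$ under the algebraic
maps $P_i$. Take $z$ and $u$ as in Lemma \ref{lemma-wedge}, and trivialize
$\TT$ near $z$. The function $\langle\sigma,u\rangle$ vanishes at $z$, and
its differential is non-zero there because $\theta(u)\neq 0$. Hence, for any
rational class $u'$ close enough to $u$, the function
$\langle\sigma,u'\rangle$ vanishes at a point $z'$ close to $z$. By
continuity,
  \begin{equation}
  \label{nonzero}
  \varphi(u')\wedge\theta(u')\neq 0\quad\hbox{at } z'\; .
  \end{equation}

The equation $\langle\sigma,u'\rangle=0$ defines a germ of a smooth
hypersurface in $B$, along which $u'$ is a Hodge class. We may assume that
$u'$ is integral. By the Lefschetz theorem on $(1,1)$-classes, this germ is
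covered by the images of countably many pieces of finite type of the
relative Picard scheme. So there is an unramified morphism $B'\to B$ from a
smooth irreducible variety of dimension $\dim B-1$, covering an open part of
the germ, such that $u'$ is the class of a line bundle on the pull-back of
$\cX$. Moving $z'$ slightly, we may regard it as a point of $Z'$.

The line bundle has degree zero on the curves $C_z$. It defines a section of
the relative Jacobian, and we let $P_{k+1}$ be its image in $A$. By the
usual description of the Abel--Jacobi map, $P_{k+1}$ lifts, up to sign, to
  $$
  \nu=e_{\QQ}-e_F\in\cV\; ,
  $$
where $e_{\QQ}$ is a suitable flat rational lifting of $u'$ to $\HH$, and
$e_F$ is a holomorphic lifting of $u'$ to $F^1\cH$ over $Z'$. Since
$\langle\tilde\lambda,e_F\rangle=0$, on the intersections of $Z'$ with the
fibres of $\pi_k$ we have
  $$
  \pm dx_{k+1}=\langle\lambda,\nabla\nu\rangle
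  =-\langle\tilde\lambda,\nabla e_F\rangle
  =\langle\nabla\tilde\lambda,e_F\rangle=\varphi(u')\; .
  $$

The tangent space of such an intersection at $z'$ is the kernel of
$\theta(u')$. So (\ref{nonzero}) says that $Z'\to M_k$ is a submersion at
$z'$, and that $dx_{k+1}$ is non-zero on its fibre. The functions
$x_1,\dots,x_k$, together with local coordinates on $M_0$, come from $M_k$
and have independent differentials there. Their differentials therefore
remain independent on $Z'$, and $dx_{k+1}$ is not in their span. This proves
(ii).

Let $\TT'$ be the subvariation whose very general fibre is the smallest
Hodge substructure containing $\sigma$. It satisfies (a) because $B'\to B$
is unramified, and it satisfies (c) because it is contained in $\TT$.
Finally, $Z'$ dominates $M_0$, so that $A$ has the same image in moduli over
$Z'$ and over $Z$, up to closure. Hence a very general point of $Z'$ is
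Hodge generic for the variation $\VV$ on $Z^{\circ}$. Parallel transport
identifies the Hodge substructures at any two Hodge generic points, as well
as the images of the groups $\pi_1(\ell_b^{\circ})$. So (b) holds over
$B'$.
\end{proof}

\section{Main result}
\label{mainresult}

Proposition \ref{prop-step} produces independent sections for as long as
there are enough parameters, while Proposition \ref{prop-bound} limits their
number.

\begin{theorem}
\label{maintheorem}
Let $\cX\to\PR^1\times B$ be a family of pencils of genus $g$. Let $\TT$ be
a subvariation of K3 type in the second cohomology of the surfaces $X_b$,
and let $m$ be the generic rank of its period map. Then
  $$
  m<97g(g+1)\; .
  $$
If $g=1$, then $m\leq 19$.
\end{theorem}

\begin{proof}
Replace $B$ by a locally closed subvariety of dimension $m$ on which the
period map is an immersion. Replace $\TT$ by the subvariation whose very
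general fibre is the smallest Hodge substructure containing the
$(2,0)$-part. Then (a) holds. Choose $\VV$ as in Lemma \ref{lemma-V}. The
relative dimension of $A$ is positive and does not exceed the genus, so we
may let $g$ denote this dimension.

A vector bundle on $\PR^1$ is a sum of line bundles. After shrinking $B$ we
can therefore choose $\cL\subset\bar\cE$ with
$\deg\cL\geq\deg(\bar\cE)/g$. By Lemma \ref{lemma-degree},
  $$
  \deg\cL\geq\frac{s}{96g}\; .
  $$
We have a datum over $B$. The numbers $s'$, $s''$, $h$, $\deg\bar\cE$ and
$\deg\cL$ do not change under base change.

Suppose that Proposition \ref{prop-step} has been applied $k$ times. We then
have a datum over a variety of dimension $m-k$, with $k$ independent
sections. A general fibre of $\pi_k$ has dimension $m-k+1-\dim M_k$. Let
$r_k$ be the dimension of its image in the base. By (\ref{dimM}),
  \begin{equation}
  \label{rk}
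  r_k\geq m-k(g+1)-\frac{g(g+1)}{2}-(g-1)\; .
  \end{equation}
The proposition can be applied once more if $r_k\geq 2$.

Assume that $m\geq 97g(g+1)$. For $k\leq 96g-1$, inequality (\ref{rk}) gives
  $$
  r_k\geq m-\frac{193}{2}\,g(g+1)+2\geq 2\; .
  $$
So we obtain $96g$ independent sections. Proposition \ref{prop-bound} yields
  $$
  s\leq 96g\deg\cL\leq s-2\; ,
  $$
a contradiction.

Now let $g=1$, so that $\cL=\bar\cE$, and assume that $m\geq 20$. Suppose
first that the $j$-invariant is not constant on $\ell$, that is, $h>0$. Then
a general fibre of $\pi_k$ is generically finite over its image in the base.
Hence
  $$
  r_k\geq (m-k+1)-(k+1)=m-2k\geq 2\qquad\hbox{for } k\leq 9\; .
  $$
We obtain ten independent sections. By Lemma \ref{lemma-degree} and
Proposition \ref{prop-bound},
  $$
  s\leq 12h+\frac{10}{6}\,s''\leq 10\deg\bar\cE+2h\leq s-2\; ,
  $$
which is absurd.

Suppose finally that $h=0$. Then $s'=0$ and $\deg\bar\cE\geq s/6$. By
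(\ref{rk}), $r_k\geq m-2k-1\geq 2$ for $k\leq 5$. We obtain six independent
sections, and again $s\leq 6\deg\bar\cE\leq s-2$.
\end{proof}

Let us pass from families to individual surfaces. We say that a smooth
projective surface has a pencil of genus $g$ if some blow-up of it is fibred
over $\PR^1$ with connected fibres of genus $g$. Fix a rational quadratic
space of signature $(2,n)$, where $n\geq 1$. The Hodge structures of K3 type
polarized by this form are parametrized by a domain of dimension $n$, whose
arithmetic quotients are algebraic varieties. The words ``very general''
refer to these varieties.

\begin{corollary}
\label{cor-general}
Let $T$ be a very general Hodge structure of K3 type on the given space, and
let $X$ be a smooth projective surface with a pencil of genus $g$. If there
is a non-zero morphism of Hodge structures $T\to H^2(X)$, then
$n<97g(g+1)$. If moreover $g=1$, then $n\leq 19$.
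\end{corollary}

\begin{proof}
A very general $T$ is simple, and its only endomorphisms are the scalars. So
the morphism is injective, and the intersection form restricts to a non-zero
multiple of the given form. After a blow-up we may assume that $X$ is fibred
over $\PR^1$.

Fibred surfaces belong to countably many algebraic families. In each family
the locus where a given rational projector of $H^2$ is a Hodge class is
algebraic, \cite{CDK}. Thus there are countably many pairs $(\cX,\TT)$ as in
Theorem \ref{maintheorem} whose members include all the pairs $(X,T)$ under
consideration. For each of them there are countably many similitudes between
a fibre of $\TT$ and the given quadratic space. The resulting period maps to
arithmetic quotients are algebraic, by Borel's theorem, \cite{Borel}. If $n$
violates the stated bounds, then none of them is dominant, by Theorem
\ref{maintheorem}. A very general $T$ lies outside all their images.
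\end{proof}

\begin{remark}
Since $97g(g+1)<100(g+1)^2$, every pencil on a surface carrying a very
general $T$ has genus greater than $\sqrt n/10-1$. Such surfaces exist for
every $n$, by the Kuga--Satake construction.
\end{remark}

\section{Some examples}
\label{examples}

We first test the argument on elliptic K3 surfaces, and then apply Corollary
\ref{cor-general} to the known geometric families with at least twenty
moduli.

\medskip

For the family of general elliptic K3 surfaces with a section, $m=18$,
$s=s'=24$ and $h=\deg\bar\cE=2$. We have $r_k\geq 18-2k$, so that
Proposition \ref{prop-step} can be applied nine times. The inequality of
Proposition \ref{prop-bound} becomes
  $$
  9\cdot 2+2\cdot 2\leq 24-2\; ,
  $$
which is an equality. So the largest number of moduli for $g=1$ is $18$ or
$19$. The undecided case includes the Hodge structure of a very general
polarized K3 surface.

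\medskip

Let $Y$ be a smooth cubic fourfold. The Hodge structure
$H^4_{\rm prim}(Y)(1)$ is of K3 type with $n=20$, and the period map of cubic
fourfolds has open image, \cite{VoisinCubic}.

\begin{corollary}
Let $Y$ be a very general cubic fourfold, and let $X$ be a smooth projective
surface with $H^1(X)=0$. If $H^4_{\rm prim}(Y)(1)$ is a Hodge substructure of
$H^2(X)$, then $X$ is of general type.
\end{corollary}

\begin{proof}
As $p_g(X)>0$, the Kodaira dimension of $X$ is non-negative. If it is zero,
then $X$ is birational to a projective K3 surface. The transcendental part of
$H^2(X)$ then has rank at most $21$, whereas $H^4_{\rm prim}(Y)$ is simple of
rank $22$. If the Kodaira dimension is one, then $X$ is an elliptic surface,
and its base is $\PR^1$ because $H^1(X)=0$. This is excluded by Corollary
\ref{cor-general}.
\end{proof}

Now let $Y$ be a polarized hyper-K\"ahler manifold. Its primitive second
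cohomology is of K3 type with $n=b_2(Y)-3$, and the period map is a local
isomorphism, \cite{Beauville}. The condition $b_2\geq 23$ holds for the
deformations of the Hilbert schemes of at least two points on a K3 surface,
and for O'Grady's tenfolds.

\begin{corollary}
Let $Y$ be a very general polarized hyper-K\"ahler manifold with
$b_2(Y)\geq 23$. Then the symplectic form vanishes on every surface in $Y$
swept out by a family of curves of geometric genus one with a rational
parameter curve.
\end{corollary}

\begin{proof}
Such a surface is the image of a morphism $X\to Y$, where $X$ is a smooth
projective surface with a pencil of genus one. By Corollary
\ref{cor-general}, the pull-back $H^2_{\rm prim}(Y)\to H^2(X)$ is zero.
\end{proof}

\end{document}
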